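\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Repairing two-sample discrepancy with late arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent samples of size $n$ from an unknown distribution on $\R^d$, $d\ge2$, arrive point by point. We show that discarding a small fraction of the points online brings their final discrepancy down to $O(\log^d n)$; the best previous bound was $O(\log^{d+1/2}n)$. For the uniform distribution we reach $\log^{d-1/2+o(1)}n$, and this exponent is optimal. With a budget of $n/T$ discards, where $\sqrt{\log n\log\log n}\le T\le n^{1/3}$, we determine the minimax order exactly: it is $T\log^{d-1/2}n$.
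\end{abstract}

\maketitle

A thinning algorithm that is judged by its final output need not keep two samples balanced along the way. It can let errors build up and spend the last few points on cancelling them. These points bring errors of their own, which still fewer points must cancel, and so on. In this paper we work out how much such repairs can gain.

\section{Main results}

Consider independent random points $X_1,\dots,X_n,Y_1,\dots,Y_n$ with a common Borel distribution $\mu$ on $\R^d$. An \emph{online thinning algorithm} knows $n$, reads the points one at a time, and irrevocably keeps or discards each point before it sees the next. The \emph{discrepancy} of its output is
\[
D_{n,n}\coloneqq\sup_B\big|\#\{\text{kept }X_i\in B\}-\#\{\text{kept }Y_i\in B\}\big|,
\]
where $B$ runs over the boxes $(-\infty,b_1]\times\dots\times(-\infty,b_d]$. If nothing is discarded, then $\E D_{n,n}=O_d(\sqrt n)$ by VC theory \cite[Theorem 8.3.23]{Ver}. Smirnov and Vershynin \cite{SV} achieved $T\log_2^{2d}n$ with $O(n/T)$ discards, and asked for the optimal bound. We prove the following. Throughout, $d\ge2$ and $n\ge16$.

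\begin{theorem}[Arbitrary distributions]\label{main}
For every $T\ge1$ there is a randomized online algorithm, not depending on $\mu$, that discards at most $n/T$ points in expectation and satisfies
\[
\E D_{n,n}\le C_d\Big(T+\sqrt{\log n\,\log(2T)}\Big)\log^{d-1/2}n .
\]
In particular, $\E D_{n,n}=O(\log^d n)$ for fixed $T$ and $d$.
\end{theorem}

For the uniform distribution, a second algorithm saves almost another factor $\sqrt{\log n}$.

\begin{theorem}[Uniform distribution]\label{uniform}
Let $\mu$ be uniform on $[0,1]^d$. For every $T\ge1$ there is a randomized online algorithm that discards at most $n/T$ points in expectation and satisfies
\[
\E D_{n,n}\le C_d\,T\,(\log\log n)^{C_d}\log^{d-1/2}n .
\]
\end{theorem}

The same bound follows for any known product distribution, by applying the randomized integral transform \cite[\S2]{SV} independently in each coordinate. Next, the first term in Theorem~\ref{main} is necessary, even offline.

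\begin{theorem}[Lower bound]\label{lower}
Let $T_0\le T\le n^{1/3}$, where $T_0$ is an absolute constant, and let $n$ be large in terms of $d$. There is a distribution $\mu$ on $\R^d$ for which every procedure, online or not, that discards at most $n/T$ points in expectation has
\[
\E D_{n,n}\ge c_d\,T\log^{d-1/2}n .
\]
\end{theorem}

Theorems \ref{main} and \ref{lower} match when $\sqrt{\log n\log\log n}\le T\le n^{1/3}$. In this range the minimax discrepancy has order $T\log^{d-1/2}n$, and deciding online costs only a constant factor.
\smallskip

Let us compare these results with earlier work, for fixed $T$. The exponent $2d$ of \cite{SV} was lowered to $3d/2$ by the same authors \cite{SV2}, using a Metropolis walk. The best previous result is due to Lei \cite[Theorem 1.2]{Lei}. It gives the upper bound $O(\log^{d+1/2}n)$ for arbitrary distributions and the lower bound $\Omega(\log^{d-1/2}n)$ for the uniform one, and leaves the factor $\log n$ between them open. Theorem~\ref{main} reduces this factor to $\sqrt{\log n}$. For the uniform distribution, Theorem~\ref{uniform} reduces it to a power of $\log\log n$.

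Lei also shows that $\log^{d+1/2}n$ is the true order if the discrepancy is maximized over all intermediate times. Any improvement must therefore use the fact that $D_{n,n}$ is measured at the end. Lei does this for $d=1$, where late arrivals cancel the counts in a family of bins and the optimal order is $(\log\log n)^{3/2}$. The lower bounds in higher dimensions come from the recent solution of Tusn\'ady's problem \cite{Wei,Lei,Wen}. For online thinning of a single uniform sample, see \cite{DFGR,EJJ}.
\smallskip

Several of our ingredients are borrowed. The Metropolis rule is from \cite{SV2}, and walks with a Gaussian stationary law appear in \cite{LSS}. Passing rejected terms on to further walks is from \cite[\S4]{SV}. We treat one coordinate as the index of a series, as in \cite{Nik}, and use a pilot sample, as in \cite{Lei}. The new step in Theorem~\ref{main} is to run the walks along a spatial coordinate, and to select fresh points so that the input of each walk is again symmetric.

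Theorem~\ref{uniform} uses Riesz products. They are familiar as test functions for lower bounds \cite{Hal,BLV,Wen}; here they serve as sampling densities. Theorem~\ref{lower} is deduced from a Gaussian estimate of Lei, by an ellipsoid argument similar to the one in \cite{Lei}.

\begin{remark}[Open question]
For fixed $T$ we do not determine the minimax order over all distributions; it lies between $\log^{d-1/2}n$ and $\log^d n$. Does Theorem~\ref{uniform} hold for every $\mu$?
\end{remark}

\section{Reduction to a signed stream}\label{reduction}

From now on,
\[
L\coloneqq\lceil\log_2n\rceil,\qquad K\coloneqq L^{d-1},\qquad n_0\coloneqq\lceil n/T\rceil .
\]
The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. We may take $n$ large in terms of $d$.

In Theorems \ref{main} and \ref{uniform} it is enough to discard $Cn/T$ points, since $T$ can be rescaled. We may also assume $8\le T\le\sqrt n/L$, because for larger $T$ keeping everything gives $\E D_{n,n}\le CTL$.

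As in \cite{SV}, a fair sign $\e_i$ decides which sample supplies the next point $x_i$, with $+1$ standing for $X$. We read at most $2n-2n_0$ points and discard the others. By Hoeffding's inequality, a sample runs out with probability at most $2e^{-n/T^2}\le2e^{-L^2}$, and in that case we stop. Both $D_{n,n}$ and the number of discards are at most $2n$, so events of probability $O(1/n)$ are harmless.

We may therefore work with a stream of $2n-2n_0$ independent points $x_i\sim\mu$ carrying independent fair signs. The task is to bound the sums $\sum_{i\text{ kept}}\e_i\one_B(x_i)$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We begin with a statement about series of vectors. It controls the partial sums in one order while the terms arrive in another.

\begin{proposition}\label{series}
There is a probability distribution on a finite set of \emph{stages} $1,\dots,J$, depending only on $n$ and $T$, with the following property. Let $v_1,\dots,v_N$ be unit vectors in a Euclidean space, $N\le2n$. Give each $i$ a fair sign $\e_i$ and a random stage, all independent, and let the terms $\e_iv_i$ arrive stage by stage. Then an online algorithm discards each term with probability at most $6/T$ and ensures, with probability $1-O(n^{-3})$, that
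\[
\sum_{i\le k,\ i\text{ kept}}\e_iv_i=Z_k-Z_0\qquad\text{for all }k\le N.
\]
Here each $Z_k$ has distribution $N(0,\sigma^2I)$ with $\sigma^2\le C(T^2+L\log(2T))$. The algorithm uses the index of a term only to compare it with the indices of other terms that have arrived.
\end{proposition}

We record two properties of the Metropolis rule.

\begin{lemma}\label{metropolis}
Let $\pi$ be the density of $N(0,\sigma^2I)$ with $\sigma\ge1$, and let $v$ be a unit vector. Define the rejection probabilities $\rho^\e(G)\coloneqq1-\min\{1,\pi(G+\e v)/\pi(G)\}$ for $\e=\pm1$. Then
\begin{equation}\label{balance}
\pi(G)\big(1-\rho^\e(G)\big)=\pi(G+\e v)\big(1-\rho^{-\e}(G+\e v)\big),
\end{equation}
and $\rho^\e(G)\le(|\gamma|+1)/\sigma$, where $\gamma=\langle G,v\rangle/\sigma$.
\end{lemma}

\begin{proof}
Both sides of \eqref{balance} equal $\min\{\pi(G),\pi(G+\e v)\}$. Also $\pi(G+\e v)/\pi(G)=\exp(-\e\gamma/\sigma-1/(2\sigma^2))\ge1-(|\gamma|+1)/\sigma$.
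\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
Let $J_0=\lceil\log_2(2T)\rceil$ and $J=J_0+16L$. Stage $j$ has probability $2p_j$ and comes with a scale $\sigma_j$, where
\[
\begin{array}{lll}
p_j=2^{-j-1},&\sigma_j=T2^{-j/2}+40\sqrt L&\text{for }j\le J_0,\\[2pt]
p_j=p\coloneqq p_{J_0}/(16L),\quad&\sigma_j=6&\text{for }j>J_0.
\end{array}
\]
Note that $\sum_j2p_j=1$, and that $\sigma^2\coloneqq\sum_j\sigma_j^2$ has the required size.

\medskip
\emph{Step 1. The algorithm.}
Each stage $j$ has its own walk $G_j(0),\dots,G_j(N)$, started from an independent vector $G_j(0)\sim N(0,\sigma_j^2I)$. The walk will \emph{absorb} some of the kept terms, and $G_j(k)$ is $G_j(0)$ plus the sum of those it absorbs with index at most $k$. A kept term that no walk has absorbed yet is \emph{waiting}.

Fix a term $i$. Let $\rho_j^\e$ be the rejection probability of Lemma~\ref{metropolis} for $\sigma_j$, $v_i$ and the state $G_j(i-1)$. Starting from $\beta_1^\pm=0$, put $\beta_j=\max(\beta_j^+,\beta_j^-)$ and
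\begin{equation}\label{recursion}
q_j=\begin{cases}p_j,&j\le J_0,\\ \min(p,\beta_j),&j>J_0,\end{cases}
\qquad
\beta_{j+1}^\e=(\beta_j^\e-q_j)_++q_j\rho_j^\e .
\end{equation}
These numbers depend on $i$. Observe that $\beta_j^\pm$ and $q_j$ involve only the walks $1,\dots,j-1$. Stage $j$ runs as follows.
\begin{itemize}
\item An arriving term with sign $\e$ is kept with probability $(q_j-\beta_j^\e)_+/p_j$. If kept, it is \emph{offered} to walk $j$.
\item Each term with sign $\e$ that is waiting from an earlier stage is offered to walk $j$ with probability $\min(1,q_j/\beta_j^\e)$.
\item At the end of the stage, walk $j$ goes through the offered terms in increasing order of index. It absorbs a term with sign $\e$ with probability $1-\rho_j^\e$.
\end{itemize}
The walks $1,\dots,j-1$ are complete before stage $j$ begins, so the algorithm is online. The last two operations are bookkeeping and do not change which terms were kept.

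\medskip
\emph{Step 2. Stationarity.}
Give each term its own independent coins. The joint state $G(i-1)=(G_j(i-1))_{j\le J}$ is determined by $G(0)$ and by the stages, signs and coins of the terms $1,\dots,i-1$. Hence it is independent of the stage, sign and coins of term $i$. Condition on $G(i-1)$.

We claim that $\beta_j^\e$ is the probability that term $i$ has sign $\e$ and is waiting when stage $j$ begins. This holds for $j=1$. If it holds for $j$, then the term has sign $\e$ and is offered to walk $j$ with probability
\[
(q_j-\beta_j^\e)_++\min(\beta_j^\e,q_j)=q_j ,
\]
and \eqref{recursion} gives the claim for $j+1$.

Thus in the transition from $G(i-1)$ to $G(i)$ at most one walk moves, and walk $j$ moves by $\e v_i$ with probability $q_j(1-\rho_j^\e)$. The factor $q_j$ depends neither on $\e$ nor on the state of walk $j$. By \eqref{balance}, the transition is reversible for the product of the Gaussian laws. So every $G(k)$ has this product law, and $Z_k\coloneqq\sum_jG_j(k)$ has law $N(0,\sigma^2I)$. The required identity holds if no term is waiting at the end.

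\medskip
\emph{Step 3. Waiting terms.}
Fix $i$. By Step 2 and Lemma~\ref{metropolis}, $\rho_j^\pm\le(|\gamma_j|+1)/\sigma_j$ with independent standard normal variables $\gamma_j$. With probability $1-O(n^{-4})$, we have $|\gamma_j|\le4\sqrt L$ and hence $\rho_j^\pm\le1/8$ for all $j\le J_0$. Induction then gives $\beta_{j+1}\le p_j/8$ for these $j$, so $\beta_{J_0+1}\le2Lp$.

For $j>J_0$, \eqref{recursion} gives $\beta_{j+1}\le\beta_j-q_j(1-\max_\e\rho_j^\e)$. Thus $\beta_j$ no longer increases. It drops by at least $\frac12\min(p,\beta_j)$ whenever $|\gamma_j|\le2$, an event of probability at least $0.95$. By Hoeffding's inequality, at least $8L$ of these $16L$ events occur with probability at least $1-n^{-4}$. The first $4L$ bring $\beta_j$ down to $p$ or less, and the next $4L$ give $\beta_{J+1}\le n^{-4}$.

So term $i$ is waiting at the end with probability $O(n^{-4})$, and we take a union bound over $i$.

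\medskip
\emph{Step 4. Discards.}
Given $G(i-1)$, term $i$ is discarded during the first $J_0$ stages with probability
\[
\sum_{j\le J_0}\sum_\e\min(\beta_j^\e,p_j)
=\sum_{j\le J_0}\sum_\e\big(\beta_j^\e-\beta_{j+1}^\e+p_j\rho_j^\e\big)
\le\sum_{j\le J_0}\sum_\e p_j\rho_j^\e .
\]
The expectation of the right side is at most $\sum_{j\le J_0}2^{1-j}/\sigma_j\le5/T$. The later stages have total probability $2^{-J_0}\le1/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. A pilot sample.}
Discard the first $n_0$ points of the stream, leaving $N=2n-3n_0$ points. In each of the first $d-1$ coordinates, the pilot values cut $\R$ into at most $2n_0+1$ \emph{pieces}: the values themselves and the open gaps they leave.

A gap that contains $u$ points of the stream produces a run of $u$ non-pilot points when the stream is sorted by that coordinate, with ties broken at random. By exchangeability, such a run exists with probability at most $2n(1-n_0/(2n))^u\le2ne^{-u/(2T)}$. So the fullest gap contains at most $CTL$ points in expectation.

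\medskip
\emph{Step 2. The vectors.}
In each of these coordinates, number the pieces from left to right by an initial segment of $\{1,\dots,2^{L+2}\}$. A \emph{block} is a product of $d-1$ dyadic intervals of such numbers. Each point lies in exactly $K_0=(L+3)^{d-1}$ blocks. Let $v_i$ be the incidence vector of $x_i$ with the blocks, divided by $\sqrt{K_0}$.

Draw $N$ independent stages in advance, and assign the arriving points to them in increasing order of stage. The resulting $N$ triples (point, sign, stage) are i.i.d.\ with independent components. Reindex them by increasing last coordinate, breaking ties by independent uniform tags. Given the pilot, the points and the tags, Proposition~\ref{series} applies. Its algorithm can be run, since the indices of two observed points can be compared. In total, it discards $O(n/T)$ points in expectation.

\medskip
\emph{Step 3. Boxes.}
Shrink the first $d-1$ sides of a box $B$ to unions of whole pieces. This loses only points from $d-1$ gaps. The new box is the product of a half-line and a disjoint union of at most $K_0$ blocks. Its signed count is therefore $\sqrt{K_0}\langle y,Z_k-Z_0\rangle$, for some $k$ and some $0/1$ vector $y$ with at most $K_0$ ones.

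There are at most $Cn^d$ pairs $(y,k)$, so the Gaussian maximal inequality gives
\[
\E D_{n,n}\le CK_0\,\sigma\sqrt L+CTL .
\]
Since $d\ge2$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{uniform}}\label{proofuniform}

By Theorem~\ref{main} we may assume $T\le L$. Put
\[
h\coloneqq\lceil\log^2L\rceil,\qquad w\coloneqq h^2,\qquad\lambda\coloneqq\sqrt L/K .
\]
We will often use that $w^C\ll\sqrt L$, $L^C\ll2^h$ and $2^{Ch}\ll2^{cw}$. An event is \emph{overwhelming} if it fails with probability at most $e^{-cL^2}$. This property survives intersections of $2^{CL}$ events.

The plan is to cancel the current error by sampling from a signed density, then to cancel the coarse part of the sampling noise, and so on. A round that keeps about $n2^{-j}$ points can choose them from $n2^{-j/2}$ candidates. We use this choice to reduce the variance left by the round to $w^CK^2/j$, and these variances sum to $w^CK^2$.

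\subsection*{Dyadic notation}
Cut $[0,1)^d$ into \emph{pixels}, cubes of side $2^{-L}$, and identify each point with the lower corner of its pixel. We identify a signed measure $f$ on pixels with its density relative to volume, so that $f(Q)=\int_Qf$. A \emph{lattice box} is $B=[0,b_1)\times\dots\times[0,b_d)$, where $b$ is a pixel.

A dyadic box has \emph{shape} $r\in\{0,\dots,L\}^d$ if its sides are $2^{-r_1},\dots,2^{-r_d}$. Its \emph{level} is $|r|=r_1+\dots+r_d$. Let $E_r$ be the operator that averages over the boxes of shape $r$. In one dimension put $\Delta_i=E_i-E_{i-1}$, with $E_i=0$ for $i<0$ and $E_i=I$ for $i\ge L$. Define the orthogonal projections
\[
\Delta_r=\Delta_{r_1}\otimes\dots\otimes\Delta_{r_d},\qquad P_k=\sum_{|r|\le k}\Delta_r .
\]
Expanding the tensor products gives the usual sparse grid formula
\begin{equation}\label{combination}
P_k=\sum_{i=0}^{d-1}(-1)^i\binom{d-1}{i}\sum_{|r|=k-i}E_r\qquad(k\le L).
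\end{equation}

Let $s_p(x,z)\in\{0,\dots,L\}$ be the number of common leading binary digits of the $p$th coordinates of $x$ and $z$. Set
\[
s(x,z)=\sum_{p=1}^d s_p(x,z),\qquad\Gamma_k(x,z)=\big(s(x,z)-k+d\big)_+^{d-1}.
\]
For $i\ge0$, the set $\{z:s(x,z)\ge i\}$ is a union of at most $CK$ dyadic boxes of level $i$.

\begin{lemma}\label{kernel}
For $k\le L$, the kernel of $P_k$ satisfies $|P_k(x,z)|\le C2^k\Gamma_k(x,z)$. For a lattice box $B$ with corner $b$ and every integer $k$,
\[
|(I-P_k)\one_B|\le\Gamma_k(\cdot,b).
\]
Each $\Delta_r\one_B$ is a combination of at most $2^d$ indicators of boxes of shape $r$, with coefficients in $[-1,1]$.
\end{lemma}

\begin{proof}
The points $x,z$ share a box of shape $r$ exactly when $r_p\le s_p(x,z)$ for all $p$. At most $d\,\Gamma_k(x,z)$ shapes in \eqref{combination} satisfy this, which proves the first claim.

In one dimension, $\Delta_{i+1}\one_{[0,b)}$ and $(I-E_i)\one_{[0,b)}$ are bounded by $1$. They vanish at $x$ unless $x$ and $b$ share $i$ leading digits. This gives the last claim. For the second, write
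\[
I-P_k=\sum_{r'\in\{0,\dots,L\}^{d-1}}\Delta_{r'}\otimes(I-E_{k-|r'|}).
\]
With $s_p=s_p(x,b)$, the term $r'$ contributes at $x$ only if $r'_p\le s_p+1$ for $p<d$ and $k-|r'|\le s_d$. Then the $d-1$ nonnegative integers $s_p+1-r'_p$ have sum less than $s(x,b)-k+d$. So at most $\Gamma_k(x,b)$ terms contribute.
\end{proof}

Two further estimates will be needed. First,
\begin{equation}\label{jumps}
\lambda(u+d)^{d-1}\le Cu/\sqrt L\le u/10\qquad\text{for }1\le u\le dL.
\end{equation}
Second, for $0\le k\le L$ and all pixels $b,z$,
\begin{equation}\label{overlap}
2^k\int\Gamma_{k-h}(x,b)\,\Gamma_k(x,z)\,dx\le w^C\big(1+\Gamma_k(z,b)\big).
\end{equation}
The counting argument behind \eqref{overlap} is postponed to \S\,\ref{overlapsection}.

We also use Finner's generalized H\"older inequality \cite{Fin}. Suppose that finitely many random variables $F_\alpha$ are functions of a finite family of independent variables. Let $\omega_\alpha\ge0$ be weights such that, for each independent variable, the $F_\alpha$ that depend on it have total weight at most $\kappa$. Then
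\begin{equation}\label{finner}
\log\E\exp\Big(\frac1\kappa\sum_\alpha\omega_\alpha F_\alpha\Big)\le\frac1\kappa\sum_\alpha\omega_\alpha\log\E e^{F_\alpha}.
\end{equation}

\subsection*{One round of repair}
For $0\le k\le L-w$, write $j=L-k$ and $m_k=w^{4d}K/j$. Call a function $f$ \emph{$k$-admissible} if $\|f\|_\infty\le n2^{-j/2}$ and
\[
|f|(Q)\le w\,m_k2^{-u/2}\quad\text{for every dyadic box $Q$ of level $k+u$, }u\ge0.
\]
By subdividing, the last bound also holds for $u\ge-d$, up to a factor $C$.

A \emph{sample from $f$} is the signed counting measure $\Pi$ of a Poisson process with intensity $|f|$, in which a point $z$ has the sign of $f(z)$. Its \emph{noise} is $\xi=\Pi-f$. The restrictions of $\xi$ to different pixels are independent and centered, and
\begin{equation}\label{poisson}
\log\E\exp\int\varphi\,d\xi\le\int\varphi^2|f|\qquad\text{whenever }|\varphi|\le1 .
\end{equation}

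\begin{proposition}\label{round}
Let $1\le k\le L-w$, let $f$ be $k$-admissible, and let $\xi$ be the noise of a sample from $f$. There are a function $f'$ and random variables $M_B$ and $R_B\ge0$, indexed by lattice boxes and all determined by $f$ and $\xi$, such that
\[
\log\E e^{\pm\lambda M_B}\le w^CL/j,\qquad\log\E e^{\lambda R_B}\le1 .
\]
Moreover, on an overwhelming event, $f'$ is $(k-1)$-admissible and
\[
|(\xi+f')(B)-M_B|\le1+w^CR_B\qquad\text{for every lattice box }B.
\]
\end{proposition}

The obvious candidate $f'=-P_k\xi$ has too much mass. We split it into a sum of independent terms and replace the sum by a product, which has small mass and nearly the same integrals over boxes.

For an integer $0\le a\le L/w$, write $z\sim_ax$ if
\[
k-d<s(x,z)<k+w\qquad\text{and}\qquad aw\le s_d(x,z)<(a+1)w .
\]
Let $Q$ be a dyadic box of level $k+u$, $u\ge0$, whose last side is $2^{-l}$. Call $a$ \emph{near} $Q$ if $l-u-2w<aw<l+w$. A residue class modulo $4$ contains at most $1+u/w$ near indices, and at most one if $u\le w$. The next lemma says that the other factors of a product average out on $Q$.

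\begin{lemma}\label{averaging}
Let $a$ run over one residue class modulo $4$. For each pixel $x$, let $Z_a(x)\in[0,4]$ have mean $1$ and depend only on the restriction of $\xi$ to $\{z:z\sim_ax\}$. Then, on an overwhelming event, every dyadic box $Q$ of level $k+u$, $u\ge0$, satisfies
\[
\Big|\avg_Q\prod_aZ_a-\avg_Q\prod_{a\text{ near }Q}Z_a\Big|\le4^{u/w}2^{-w/3}.
\]
In particular, $\avg_Q\prod_aZ_a\le5\cdot4^{u/w}$.
\end{lemma}

\begin{proof}
Fix the digits of the last coordinate in positions $aw+1,\dots,(a+1)w$, for every $a$ in the class. This partitions $Q$ into at most $2^L$ sets $S$, and it suffices to treat the average over one of them.

The sets $U_a=\bigcup_{x\in S}\{z:z\sim_ax\}$ are disjoint. Indeed, suppose that $z\sim_ax$ and $z\sim_{a'}x'$ with $a<a'$ and $x,x'\in S$. In the last coordinate, $z$ first differs from $x$ at a fixed position, and agrees with $x'$ there. This is impossible, since $x$ and $x'$ agree at fixed positions. Hence the random functions $Z_a|_S$ are independent.

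Number the indices that are not near by $i=1,2,\dots$ on each side, going outwards. We claim that for the $i$th index $a$ on either side, and any pixel $z$, the fraction of $x\in S$ with $z\sim_ax$ is at most $\kappa_i\coloneqq CK2^{-iw}$.

On the lower side, $(a+1)w\le l-u-iw$. The relation $z\sim_ax$ forces $\sum_{p<d}s_p(x,z)>k-d-(a+1)w$. This confines the first $d-1$ coordinates of $x$ to a set of volume at most $CK2^{-k+(a+1)w}$, whereas in $S$ they range uniformly over a box of volume $2^{-(k+u-l)}$. On the upper side, $z\sim_ax$ prescribes the first $aw$ digits of the last coordinate of $x$, and at least $iw$ of these are free in $S$. The claim follows.

Now start from the near factors, and multiply in the others in order of increasing $i$. Including $Z_a$ changes the average by $\avg_SV(Z_a-1)$, where $V|_S$ is independent of $Z_a|_S$ and $0\le V\le V_i\coloneqq4^{1+u/w+2i}$. Condition on $V|_S$. By \eqref{finner} with equal weights and Hoeffding's lemma, the change exceeds $yV_i$ in absolute value with probability at most $2\exp(-y^2/(8\kappa_i))$. Take $y=L\sqrt{\kappa_i}$, and note that $2\sum_{i\ge1}L\sqrt{\kappa_i}\,V_i\le4^{u/w}2^{-w/3}$.
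\end{proof}

\begin{proof}[Proof of Proposition \ref{round}]
Write $m=m_k$, $t=m2^k$ and $\bar\xi=|\Pi|+|f|$. Note that $1\le m\le L^d$, $j\ge w$ and $|\xi|\le\bar\xi$.

\medskip
\emph{Step 1. The factors.}
Define
\[
\theta_a(x)=-\frac1t\int_{\{z:\,z\sim_ax\}}P_k(x,z)\,d\xi(z).
\]
For fixed $x$, these variables are independent and centered. By Lemma~\ref{kernel}, the weights $|P_k(x,z)|/t$ are at most $Cw^{d-1}/m$. The domain of integration is covered by $Cw^2L^{d-2}$ dyadic boxes of level greater than $k-d$, one for each possible vector $(s_p(x,z))_p$. So its $|f|$-mass is at most $Cw^3L^{d-2}m$.

Put $\tau=wL/j\ge w$. By the choice of $m$, both the weights and the variance of $\theta_a(x)$ are at most $1/(w\tau)$. Thus \eqref{poisson} gives $\E e^{\pm\tau\theta_a(x)}\le e^{\tau/w}$, and so
\begin{equation}\label{clip}
\E\exp\big(\tau(|\theta_a(x)|-\tfrac12)_+\big)\le1+2e^{\tau/w-\tau/2}\le1+e^{-w/3}.
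\end{equation}
Let $\hat\theta_a$ be the point of $[-\frac12,\frac12]$ nearest to $\theta_a$, and let $\eta_a=\hat\theta_a-\E\hat\theta_a$. At every $x$,
\begin{equation}\label{eta}
|\eta_a|\le1,\qquad|\E\hat\theta_a|\le e^{-w/3},\qquad\sum_a\E\eta_a^2\le\sum_a\E\theta_a^2\le j/100 .
\end{equation}

\medskip
\emph{Step 2. The new density.}
For $i=0,1,2,3$, let $W_i=\prod_{a\equiv i\ (\mathrm{mod}\ 4)}(1+\eta_a)\ge0$. Define
\[
g=t\sum_{i=0}^3\big(\min(W_i,2^{j/4})-1\big),\qquad\zeta=g+P_k\xi,\qquad f'=g-P_{k-h}\zeta .
\]
Then
\begin{equation}\label{split}
\xi+f'=(I-P_k)\xi+(I-P_{k-h})\zeta .
\end{equation}
We decompose $\zeta=\zeta_0+\zeta_1$, where
\[
\zeta_0=\Big(g-t\sum_a\eta_a\Big)-t\sum_a\E\hat\theta_a+\Big(P_k\xi+t\sum_a\theta_a\Big),\qquad
\zeta_1=t\sum_a(\hat\theta_a-\theta_a).
\]

\medskip
\emph{Step 3. The term $\zeta_0$.}
We show that, on an overwhelming event,
\begin{equation}\label{zeta0}
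|\zeta_0(Q)|\le2^{-w/6}\quad\text{for every dyadic box $Q$ of level $k+u$, }u\ge0.
\end{equation}
Here $t\operatorname{vol}(Q)=m2^{-u}$. Apply Lemma~\ref{averaging} to the factors $1+\eta_a$ and to the factors $(1+\eta_a)^2/(1+\E\eta_a^2)$. In view of \eqref{eta}, this gives
\begin{equation}\label{mass}
\avg_QW_i\le5\cdot4^{u/w},\qquad\avg_QW_i^2\le5\cdot4^{u/w}e^{j/100}.
\end{equation}
Since $(W_i-2^{j/4})_+\le2^{-j/4}W_i^2$, removing the truncation changes $g(Q)$ by at most $L^C2^{-w/5}$.

Next consider the integral of $t(W_i-1-\sum_{a\equiv i}\eta_a)$ over $Q$. If $u>w$, it is at most $L^C2^{-w/2}$ in absolute value, by \eqref{eta} and \eqref{mass}. If $u\le w$, at most one index of the class is near $Q$. Apply Lemma~\ref{averaging} to $W_i$, and also to each factor $1+\eta_a$ alone, with the other factors replaced by $1$. The near contributions cancel, and the integral is at most $L^C2^{-w/3}$ in absolute value. This handles the first term of $\zeta_0$. The second contributes at most $L^Ce^{-w/3}$, by \eqref{eta}.

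The third term equals $\int_{\{s(x,z)\ge k+w\}}P_k(x,z)\,d\xi(z)$. Its absolute value is at most
\[
CK2^{-w}\sum_{|r|=k+w}E_r\bar\xi(x).
\]
By the Poisson tail bound, on an overwhelming event all boxes of level $k$ have $\bar\xi$-mass at most $L^C$. Enlarge $Q$ to a box of level $k$, say of shape $r'$. Since $E_{r'}E_r=E_{r\wedge r'}$ averages over unions of boxes of level $k$, we get $\int_QE_r\bar\xi\le L^C$. So the third term contributes at most $L^C2^{-w}$, and \eqref{zeta0} follows.

Combining \eqref{zeta0} with \eqref{combination} and with the last claim of Lemma~\ref{kernel}, we obtain for all lattice boxes $B$
\begin{equation}\label{zeta0b}
\|P_{k-h}\zeta_0\|_\infty\le CK2^{k-w/6}\le t/2,\qquad
\big|\big((I-P_{k-h})\zeta_0\big)(B)\big|\le CL^d2^{h-w/6}\le1 .
\end{equation}

\medskip
\emph{Step 4. The fine part of the noise.}
Fix a lattice box $B$ with corner $b$. Let $A=\{z:s(z,b)\ge k+w\}$ be the set of pixels very close to $b$, and put
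\[
M_B=\int_{A^c}(I-P_k)\one_B\,d\xi,\qquad R'=\int_A\Gamma_k(z,b)\,d\bar\xi(z).
\]
By Lemma~\ref{kernel},
\begin{equation}\label{fine}
\big|\big((I-P_k)\xi\big)(B)-M_B\big|\le R' .
\end{equation}
The integrand of $M_B$ is bounded by $Cw^{d-1}\le1/\lambda$, and its support has $|f|$-mass at most $CKwm$. Hence \eqref{poisson} gives
\[
\log\E e^{\pm\lambda M_B}\le w^C\lambda^2Km\le w^CL/j.
\]
Admissibility and \eqref{jumps} give
\[
\log\E e^{\lambda R'}\le2\int_Ae^{\lambda\Gamma_k(\cdot,b)}|f|\le L^C\sum_{u\ge w}2^{-u/2}e^{u/10}\le1 .
\]

\medskip
\emph{Step 5. The term $\zeta_1$.}
Define $\theta_a^\circ$ in the same way as $\theta_a$, but with $\xi$ restricted to $A^c$. The proof of \eqref{clip} applies to it unchanged. Put
\[
R''=t\sum_a\int\Gamma_{k-h}(x,b)\big(|\theta_a^\circ(x)|-\tfrac12\big)_+dx .
\]
We have $t\sum_a|\theta_a(x)-\theta_a^\circ(x)|\le C2^k\int_A\Gamma_k(x,z)\,d\bar\xi(z)$. So \eqref{overlap} yields
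\begin{equation}\label{zeta1}
\int\Gamma_{k-h}(x,b)\,|\zeta_1(x)|\,dx\le R''+w^CR' .
\end{equation}

Apply \eqref{finner} to the variables $F_{a,x}=\tau(|\theta_a^\circ(x)|-\frac12)_+$, with weights $2^k\Gamma_{k-h}(x,b)\,dx$. The total weight is at most $L^C2^h$. These variables involve only pixels $z\notin A$, for which $\Gamma_k(z,b)\le w^C$. By \eqref{overlap}, we may take $\kappa=w^C$. Therefore, by \eqref{clip},
\[
\log\E\exp\Big(\frac{\tau}{\kappa m}R''\Big)\le L^C2^he^{-w/3}\le1 .
\]
Here $\tau/(\kappa m)\ge w^{-C}L/K\ge\lambda$. By the Cauchy--Schwarz inequality, $R_B\coloneqq(R'+R'')/2$ satisfies $\log\E e^{\lambda R_B}\le1$.

By Lemma~\ref{kernel}, the left side of \eqref{zeta1} bounds $|((I-P_{k-h})\zeta_1)(B)|$. Together with \eqref{split}, \eqref{zeta0b} and \eqref{fine}, this proves the asserted bound on $(\xi+f')(B)-M_B$.

\medskip
\emph{Step 6. Admissibility.}
On an overwhelming event, $R_B\le L^2/\lambda$ for all $B$. Then Lemma~\ref{kernel} and \eqref{zeta1} give $|P_{k-h}\zeta_1(b)|\le L^C2^{k-h}\le t/2$ at every pixel $b$. With \eqref{zeta0b}, this shows that $|f'|\le|g|+t$. Consequently,
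\[
\|f'\|_\infty\le5m2^{k+j/4}\le n2^{-(j+1)/2}.
\]
By \eqref{mass}, we have $|f'|(Q)\le25m2^{-u/2}$ for boxes of level $k+u$, $u\ge0$, and hence $|f'|(Q)\le50m$ at level $k-1$. Since $m\le2m_{k-1}$ and $w$ is large, $f'$ is $(k-1)$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Reserve the last $n_0$ points of the stream for repairs.

\medskip
\emph{Step 1. The bulk.}
Represent each of the other points by its incidence vector with the dyadic boxes whose levels lie in $[L-2w-d,L+w]$. These vectors have a common length, which is at most $C\sqrt{wK}$. Normalize them, and run one Metropolis walk in order of arrival, started from $N(0,T^2I)$. Discard the rejected points.

By Lemma~\ref{metropolis}, the walk is stationary given the locations, and each point is discarded with probability at most $2/T$. Let $\nu$ be the signed counting measure of the kept points. The vector $(\nu(Q))_Q$, indexed by the above boxes, is then a difference of two Gaussian vectors. Each of the two has independent centered coordinates of variance at most $CT^2wK$.

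For a lattice box $B$, write
\[
(I-P_{L-2w})\one_B=\sum_{L-2w<|r|\le L+w}\Delta_r\one_B+(I-P_{L+w})\one_B .
\]
The sum is a combination of at most $CwK$ of the above boxes, with coefficients in $[-1,1]$. So the largest absolute value of its $\nu$-integral, over the $2^{dL}$ lattice boxes, has expectation at most $CTwK\sqrt L$.

The $\nu$-integral of the last term is at most $\sum_i\Gamma_{L+w}(x_i,b)$ in absolute value. By \eqref{jumps},
\[
\log\E\exp\Big(\lambda\sum_i\Gamma_{L+w}(x_i,b)\Big)\le2n\sum_{u>w-d}CK2^{-L-u}e^{u/10}\le1 .
\]
Its maximum over $b$ thus has expectation at most $CL/\lambda=CK\sqrt L$. Altogether,
\begin{equation}\label{bulk}
\E\max_B\big|\big((I-P_{L-2w})\nu\big)(B)\big|\le CTwK\sqrt L .
\end{equation}
Let $f_{L-w}\coloneqq-P_{L-2w}\nu$. By \eqref{combination} and $T\le L$, on an overwhelming event $\|f_{L-w}\|_\infty\le L^C2^{L-2w}\le2^{L-w}$. On this event $f_{L-w}$ is $(L-w)$-admissible.

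\medskip
\emph{Step 2. The repairs.}
For $k=L-w,\dots,1$ in turn, with $j=L-k$, do the following.
\begin{itemize}
\item If $f_k$ is not $k$-admissible, stop.
\item Read a Poisson number of fresh points, with mean $2n2^{-j/2}$. Keep a point $x$ with sign $\e$ with probability $(\e f_k(x))_+/(n2^{-j/2})$.
\item The kept points form a sample $\Pi_k$ from $f_k$, with noise $\xi_k$. Let $f_{k-1}$ be the function $f'$ of Proposition~\ref{round}.
\end{itemize}
All unread points are discarded. The rounds call for a Poisson number of points with mean at most $7n2^{-w/2}\le n_0/2$, so the reserve suffices on an overwhelming event. We may therefore analyze the procedure as if the reserve were unlimited. The expected total number of discards is $O(n/T)$.

\medskip
\emph{Step 3. Lattice boxes.}
On an overwhelming event, the conclusion of Proposition~\ref{round} holds in every round. The signed measure of all kept points is then
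\[
\nu+\sum_k\Pi_k=(I-P_{L-2w})\nu+\sum_k(\xi_k+f_{k-1})-f_0 .
\]
The first term is controlled by \eqref{bulk}. The last has total variation at most $wm_0\le w^CK$.

For the middle term, let $M_{k,B}$ and $R_{k,B}$ be the variables of round $k$, set to zero after a stop. Their exponential moment bounds hold conditionally on the earlier rounds. Hence
\[
\log\E e^{\pm\lambda\sum_kM_{k,B}}\le w^CL\sum_{j\le L}\frac1j\le w^CL,\qquad\log\E e^{\lambda\sum_kR_{k,B}}\le L .
\]
Since there are $2^{dL}$ lattice boxes, it follows that
\[
\E\max_B\Big(\Big|\sum_kM_{k,B}\Big|+\sum_k(1+w^CR_{k,B})\Big)\le w^CL/\lambda=w^CK\sqrt L .
\]

\medskip
\emph{Step 4. General boxes.}
Inside the cube, an arbitrary box $(-\infty,b_1]\times\dots\times(-\infty,b_d]$ differs from a lattice box only within $d$ of the $d2^L$ grid slabs of width $2^{-L}$. The number of points in a slab is binomial with mean at most $2$, so the fullest slab contains $O(L)$ points in expectation. We conclude that $\E D_{n,n}\le Tw^CK\sqrt L$. Since $w\le C(\log\log n)^4$, this proves the theorem.
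\end{proof}

\section{On optimality}\label{optimality}

Given distinct points $z_1,\dots,z_N\in\R^d$, define a norm on $\R^N$ by $\|y\|=\sup_B|\sum_{z_i\in B}y_i|$, with $B$ as in the definition of $D_{n,n}$. Write $B_1$ and $B_2$ for the unit balls of $\ell_1^N$ and $\ell_2^N$, and $\gamma_V$ for the standard Gaussian measure on a subspace $V$. We use two known results.
\begin{itemize}
\item \emph{Lei's estimate} \cite[Proposition 2.1]{Lei}. For every $H>0$ there is $a=a(d,H)>0$ with the following property. For all large $N$, one can choose $z_1,\dots,z_N$ so that every subspace $V$ of dimension at least $N/2$ satisfies
\[
\gamma_V\{y:\|y\|\le a\log^{d-1/2}N\}\le e^{-HN}.
\]
\item \emph{Milman's ellipsoid} \cite[Chapter 7]{Pis}. For every symmetric convex body in $\R^N$ there is a centered ellipsoid such that each of the two is covered by $e^{C_1N}$ translates of the other. Here $C_1$ is an absolute constant.
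\end{itemize}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\delta\in(0,1)$ be a small absolute constant, to be chosen at the end, and let $T_0=2/\delta^2$. Pick an even $N$ such that $\sigma\coloneqq\sqrt{n/N}$ lies in $[\delta T/2,\delta T]$. Then $N\ge n^{1/3}$ and $\delta\sigma\ge1$. Apply Lei's estimate with $H=C_1+\log(3/\delta)$. Let $\mu$ be uniform on $\{z_1,\dots,z_N\}$, and let
\[
\mathcal K=\{y:\|y\|\le\tfrac a2\log^{d-1/2}N\}.
\]

\emph{Step 1. Covering $\mathcal K$.}
Let $V$ be spanned by the $N/2$ longest axes of Milman's ellipsoid for $\mathcal K$, and let $\rho$ be the shortest of these semiaxes. The ball $\rho B_2\cap V$ is covered by $e^{C_1N}$ translates of $2\mathcal K\cap V$. By Anderson's inequality, its $\gamma_V$-measure is at most $(\delta/3)^N$. On the other hand, $\delta\sqrt NB_2\cap V$ contains a centered cube of side $2\delta$, whose measure is at least $(\delta/3)^{N/2}$. Hence $\rho\le\delta\sqrt N$.

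The ellipsoid lies in $V+\rho B_2$. So $\mathcal K$ is covered by $e^{C_1N}$ translates of $V+\delta NB_1$.

\medskip
\emph{Step 2. The counts.}
Let $S,S'\in\mathbb Z^N$ be the signed counts at the atoms before and after thinning. Then $\E\|S\|_1\le\sqrt2\sigma N$ and $\E\|S-S'\|_1\le n/T\le\delta\sigma N$. With probability at least $1/2$, we have both $\|S\|_1\le6\sigma N$ and $\|S-S'\|_1\le4\delta\sigma N$. If moreover $S'\in\sigma\mathcal K$, then $S$ belongs to the deterministic set
\[
\mathcal S=6\sigma NB_1\cap(\sigma\mathcal K+4\delta\sigma NB_1).
\]

\emph{Step 3. Anticoncentration.}
By Step 1, every point of $\mathcal S$ is within $\ell_1$-distance $5\delta\sigma N$ of one of $e^{C_1N}$ translates of $V$. The part of such a translate inside $11\sigma NB_1$ has a $\delta\sigma N$-net of size at most $(45/\delta)^{N/2}$. So $\mathcal S$ is covered by $e^{C_1N}(45/\delta)^{N/2}$ translates of $6\delta\sigma NB_1$. Since $\delta\sigma\ge1$, each of these contains at most $\operatorname{vol}(7\delta\sigma NB_1)\le(14e\delta\sigma)^N$ integer points.

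The counts of the $X$-sample are distributed as independent Poisson variables of mean $\sigma^2$, conditioned to have sum $n$. Each such variable has atoms of mass at most $1/\sigma$, and the conditioning event has probability at least $1/(e\sqrt n)$. Thus every value of $S$ has probability at most $e\sqrt n\,\sigma^{-N}$, and
\[
\mathbb P\{S\in\mathcal S\}\le e\sqrt n\,\big(14e^{C_1+1}\sqrt{45\delta}\big)^N\le1/4
\]
if $\delta$ is small enough. Therefore $S'\notin\sigma\mathcal K$ with probability at least $1/4$. On this event, $D_{n,n}=\|S'\|>\frac a2\sigma\log^{d-1/2}N\ge cT\log^{d-1/2}n$.
\end{proof}

\section{Proof of \eqref{overlap}}\label{overlapsection}

Group the points $x$ according to the vectors $r=(s_p(x,b))_p$ and $r'=(s_p(x,z))_p$. A group has volume at most $2^{-|r\vee r'|}$. The integrand vanishes on it unless $|r|>k-h-d$ and $|r'|>k-d$. The groups with $|r\vee r'|\ge k+w$ together contribute at most $L^C2^{-w}\le1$ to the left side of \eqref{overlap}.

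Each of the other groups contributes at most $2^d(2w)^{2d}$, so it remains to count them. For such a group, $r''=r\wedge r'$ satisfies
\[
k-2w<|r|+|r'|-|r\vee r'|=|r''|<k+w .
\]
Also $r''_p\le s_p(z,b)$ for every $p$, since digits that $x$ shares with both $b$ and $z$ are common to $b$ and $z$. This leaves at most
\[
3w\big(s(z,b)-k+2w\big)_+^{d-1}\le w^C\big(1+\Gamma_k(z,b)\big)
\]
choices of $r''$. Each of them arises from at most $(3w)^{2d}$ pairs $(r,r')$, and \eqref{overlap} follows. \qed

\begin{thebibliography}{99}

\bibitem{BLV} D.~Bilyk, M.~Lacey, A.~Vagharshakyan, \emph{On the small ball inequality in all dimensions}, J. Funct. Anal. 254 (2008), 2470--2502.

\bibitem{DFGR} R.~Dwivedi, O.~N.~Feldheim, O.~Gurel-Gurevich, A.~Ramdas, \emph{The power of online thinning in reducing discrepancy}, Probab. Theory Related Fields 174 (2019), 103--131.

\bibitem{EJJ} E.~Ezeunala, A.~V.~Jha, H.~Jiang, \emph{Quasi-Monte Carlo beyond Hardy--Krause II: $(1+\varepsilon)n$ samples suffice}, arXiv:2609.10921 (2026).

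\bibitem{Fin} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. 20 (1992), 1893--1901.

\bibitem{Hal} G.~Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, in: Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981, 79--94.

\bibitem{Lei} Y.~Lei, \emph{Tusn\'ady's problem and online two-sample thinning}, arXiv:2611.08455 (2026).

\bibitem{LSS} Y.~P.~Liu, A.~Sah, M.~Sawhney, \emph{A Gaussian fixed point random walk}, Proceedings of ITCS 2022.

\bibitem{Nik} A.~Nikolov, \emph{Tighter bounds for the discrepancy of boxes and polytopes}, Mathematika 63 (2017), 1091--1113.

\bibitem{Pis} G.~Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge University Press, 1989.

\bibitem{SV} G.~Smirnov, R.~Vershynin, \emph{Thinning to improve two-sample discrepancy}, arXiv:2506.20932 (2025).

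\bibitem{SV2} G.~Smirnov, R.~Vershynin, \emph{Discrepancy and Fisher information}, arXiv:2605.13107 (2026).

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Wei} Z.~Wei, \emph{Tight bounds for Tusn\'ady's problem in the plane}, arXiv:2610.08130 (2026).

\bibitem{Wen} N.~Wengiel, \emph{Resolving Tusn\'ady's problem}, arXiv:2611.06998 (2026).

\end{thebibliography}

\end{document}
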